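# Fluctuations of Arbitrary Amplitude in the Real No-Boundary Wave Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real no-boundary wave function, defined by a lapse contour just below the real axis, is shown to contain no inverse Gaussian. With gravitons and massless scalars included at quadratic order and the lapse integrated exactly, it is bounded uniformly in their amplitudes, on every background of the solvable scalar field model. On de Sitter backgrounds the result extends to scalars with $m^2\ge 2H^2$. In the de Sitter model a closed contour through the same saddle points gives a normalizable wave function, with an optimal Gaussian bound that holds for all graviton modes, all amplitudes and all $\hbar$.

## I. Introduction

A path integral for the no-boundary wave function [1] is not defined until a contour for the lapse $N$ has been chosen. Diaz Dorronsoro, Halliwell, Hartle, Hertog and Janssen [2] proposed a contour $\mathcal C$ that follows the whole real axis and passes below $N=0$. They obtained a real solution of the Wheeler-DeWitt equation, dominated by the two Hartle-Hawking saddle points, with Gaussian fluctuations at those saddles.

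Feldbrugge, Lehners and Turok [3] then evaluated the action of the fluctuations off-shell in $N$. They concluded that this wave function also contains inverse Gaussians, which dominate when the modes are sufficiently excited, and that no other contour avoids them. The review [4] regards $\mathcal C$ as untrustworthy for this reason.

In this paper we show that the inverse Gaussians are absent when $\mathcal C$ is kept on the lower side of the real axis. We use the approximation in which the objection was raised. The geometry starts at zero size, the action is quadratic in the amplitudes $\phi_j$ of the inhomogeneous modes, and the determinants of these modes are omitted. Up to a constant,

$$
\Psi=\int_{\mathcal C}\frac{dN}{(iN)^p}\,e^{i[S_0(N)+S_2(N)]/\epsilon},\qquad \epsilon=\frac{\hbar H^2}{6\pi^2}, \tag{1.1}
$$

where $S_0$ and $S_2$ are the actions of the background and the modes, and $8\pi G_N=1$. The de Sitter model has $p=1/2$. The scalar field model of [2], with potential $3H^2\cosh\theta$ and $\theta=\sqrt{2/3}\,\phi$, has $p=1$.

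Let $q$ be the final squared scale factor in Hubble units, and set $\sigma=1-q\sinh^2(\theta/2)$. Let $e^{-D/\epsilon}$ be the usual Gaussian damping factor at the saddles, so that $D$ is a positive quadratic form in the $\phi_j$. Throughout the classical domain $0<\sigma<q$ of the scalar field model, and for any finite number of graviton and massless scalar modes, we find

$$
|\Psi|\le \pi\exp\Big[\frac{2}{3\epsilon}\Big(\sigma-\frac{D}{\sqrt\sigma}\Big)_+^{3/2}\Big]+B ,\qquad x_+=\max(x,0). \tag{1.2}
$$

This holds for all amplitudes and all $\epsilon$. The constant $B$ is independent of the amplitudes, stays bounded as $\epsilon\to0$, and grows only logarithmically with the highest mode number. We also bound the error of the Gaussian approximation of [2], and determine the scalar masses for which the underlying positivity holds.

In the de Sitter model the term $B$ can be removed by closing the contour. For tensor modes and $q\ge1$ the resulting real wave function obeys

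$$
|\Psi_\circ|\le 10\,q^{1/4}\exp\Big[\frac{4\pi^2}{\hbar H^2}-\frac{\pi^2}{\hbar H^2}\sum_j\frac{L_j^{3/2}\phi_j^2}{1+L_j/q}\Big],\qquad L_j=l_j(l_j+2), \tag{1.3}
$$

and the coefficient of $\phi_j^2$ cannot be improved.

Earlier responses to [3] treated a single anisotropy nonlinearly with other boundary data [5], or changed the initial condition on the geometry [6] or on the modes [7]. Honda, Kogure and Yoshida [8] found damping at saddle points with $\operatorname{Im}N<0$ in the family of models used here. Closest to our conclusion is the work of Banihashemi and Jacobson [9], who derived the prescription $N-i0$ from the phase space path integral and argued that backreaction plausibly invalidates the analysis of [3]. The link between the sign of $\operatorname{Im}N$ and damping goes back to Halliwell and Hartle [10] and underlies the criterion of [11]. Our method is to establish this sign on the entire lower half plane, off-shell, and then use the theory of Herglotz functions [12].

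## II. Perturbed de Sitter model

We write the metric as

$$
H^2ds^2=-\frac{N^2}{\bar q(\tau)}d\tau^2+\bar q(\tau)\,d\Omega_3^2,\qquad \bar q(0)=0,\quad \bar q(1)=q .
$$

Bars denote histories and a star denotes complex conjugation. At fixed $N$ the stationary history and its action are [13]

$$
\bar q=\tau\,[q-N^2(1-\tau)],\qquad S_0=\frac{N^3}{12}+\Big(1-\frac q2\Big)N-\frac{q^2}{4N}. \tag{2.1}
$$

It is convenient to define

$$
\beta=\frac12\Big(\frac qN-N\Big),\qquad h=\frac12\Big(\frac qN+N\Big). \tag{2.2}
$$

Then $h^2=\beta^2+q$ and $dS_0/dN=1+\beta^2$. If $\operatorname{Im}N<0$, then $\operatorname{Im}\beta>0$.

A scalar mode with $L=l(l+2)$, $l\ge1$, and mass $m^2=\mu H^2$ has the action

$$
\frac16\int_0^1d\tau\Big[\frac{\bar q^2}{N}\dot f^2-N(L+\mu\bar q)f^2\Big] \tag{2.3}
$$

in the normalization of [2] and (1.1). A suitably normalized tensor mode has the same action with $\mu=0$ and $l\ge2$. As in [3], we evaluate (2.3) on the solution of finite action with final value $\phi_j$. This gives

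$$
S_2=\frac16\sum_j\Pi_j(N)\,\phi_j^2,\qquad \Pi=\frac{q^2\dot f(1)}{Nf(1)} . \tag{2.4}
$$

We call a mode *damped* if $\Pi$ is holomorphic and $\operatorname{Im}\Pi>0$ on the whole half plane $\operatorname{Im}N<0$.

With $d\eta=N d\tau/\bar q$ and $u=\bar q^{1/2}f$, the mode equation becomes

$$
u_{\eta\eta}=(\kappa^2-M\bar q)\,u,\qquad M=\mu-2,\qquad \kappa=i\sqrt{L-\beta^2}, \tag{2.5}
$$

and

$$
\Pi=q\,(Y-h),\qquad Y=\frac{u_\eta}{u}\Big|_{\tau=1}. \tag{2.6}
$$

Square roots are principal unless stated otherwise. For $\operatorname{Im}N<0$ we have $\operatorname{Im}\kappa>0$, and $\gamma=\kappa/\beta$ has positive real part. The solution of finite action is then unique up to scale and behaves as $u\sim\tau^{\gamma/2}$.

For $\mu=2$ this solution is $u=e^{\kappa\eta}$, and for $\mu=0$ it is $u=(\kappa+\beta+N\tau)e^{\kappa\eta}$. The latter is the mode function studied in [3]. Using $\kappa^2-h^2=-(q+L)$ we obtain

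$$
S_2=\sum_jc_j(\kappa_j-h),\qquad
c_j=\frac{q\phi_j^2}{6}\times\begin{cases}L_j/(q+L_j),&\mu=0,\\ 1,&\mu=2.\end{cases} \tag{2.7}
$$

Now

$$
\kappa-h=-N-\frac{L}{\kappa+\beta},
$$

and both terms have positive imaginary part when $\operatorname{Im}N<0$. These modes are therefore damped.

By the Herglotz representation theorem [12], any damped mode has

$$
\Pi(N)=k_0-k_1N+\int_{\mathbb R}d\nu(x)\Big[\frac1{N-x}+\frac{x}{1+x^2}\Big], \tag{2.8}
$$

with $k_0$ real, $k_1\ge0$ and $\nu$ a positive measure. If $\Pi$ is real and analytic for real $|N|>R$, then $\nu$ is supported in $[-R,R]$, and $\Pi''=2\int d\nu\,(N-x)^{-3}\ge0$ for $N>R$. In particular,

$$
(\operatorname{Re}\Pi)''\ge0\quad\text{and}\quad(\operatorname{Im}\Pi)'\le0\qquad\text{for real } N>R . \tag{2.9}
$$

For the modes in (2.7) we may take $R=\sqrt{2q+16L}$. Damping and (2.9) are the only properties of the modes needed to bound (1.1).

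## III. Scalar matter

We now include the homogeneous scalar field nonlinearly. Its action is quadratic in the variables $qe^{\pm\theta}$ [14]. With final values $q_\pm=qe^{\pm\theta}$ one has [2]

$$
\bar q^2=\bar q_+\bar q_-,\qquad \bar q_\pm=\tau\,[q_\pm-N^2(1-\tau)], \tag{3.1}
$$

$$
S_0=\frac{N^3}{12}+\Big(1-\frac q2\cosh\theta\Big)N-\frac{q^2}{4N}. \tag{3.2}
$$

Gravitons and massless spectator scalars are again described by (2.3) with $\mu=0$. Near $\tau=0$ the solutions behave as $\tau^{(-1\pm\gamma)/2}$, where

$$
\gamma^2=1-\frac{4L}{q^2A_+A_-},\qquad A_\pm=\frac1N-\frac N{q_\pm}. \tag{3.3}
$$

For $\operatorname{Im}N<0$ both $A_\pm$ lie in the upper half plane. Hence $\gamma^2\notin(-\infty,1]$, and there is a holomorphic choice with $\operatorname{Re}\gamma>0$, which gives the solution of finite action. The functions $\bar q_\pm$ have no zeros on $0<\tau\le1$, so $\Pi$ is meromorphic in this half plane.

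The sign of $\operatorname{Im}\Pi$ cannot be read off from (2.3), since $\operatorname{Im}(\bar q^2/N)$ takes both signs at large $|N|$. It becomes manifest after a change of variables, which we first perform for $N$ on the negative imaginary axis. The momentum $P=\bar q^2\dot f$ satisfies $\dot P=-N^2Lf$, so that

$$
\ddot P=-\frac{N^2L}{\bar q^2}P,\qquad \Pi=-NL\,\frac{P(1)}{\dot P(1)} .
$$

Put $\tau=1/(1+x)$ and $P=\tau Q$. Then $\bar q_\pm=\tau^2q_\pm(1+NA_\pm x)$, and

$$
Q_{xx}=-\frac{N^2L}{q^2}\,\frac{Q}{(1+NA_+x)(1+NA_-x)},\qquad \Pi=-\frac{NL}{1-Q_x/Q}\Big|_{x=0}.
$$

Finally put $t=1/(1+NA_-x)$ and $A(t)=tA_-+(1-t)A_+$. The result is

$$
A_-\,(t^2Q_t)_t=-\frac{L}{q^2A(t)}\,Q,\qquad 
\Pi=-L\Big[\frac1N+A_-\frac{Q_t(1)}{Q(1)}\Big]^{-1}, \tag{3.4}
$$

on $0<t\le1$, with $Q\sim t^{(\gamma-1)/2}$ at $t=0$. Since $\operatorname{Im}A(t)>0$, this problem depends holomorphically on $N$ in the lower half plane. Eq. (3.4) therefore holds there by analytic continuation.

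Multiplying the differential equation by $Q^*$ and integrating gives

$$
A_-Q^*Q_t\big|_{t=1}=\int_0^1dt\,\Big[A_-\,t^2|Q_t|^2-\frac{L}{q^2A(t)}|Q|^2\Big]. \tag{3.5}
$$

There is no boundary term at $t=0$ because $\operatorname{Re}\gamma>0$. Both coefficients on the right have positive imaginary part. Hence $Q(1)\ne0$, and the bracket in (3.4) lies in the upper half plane. *Every graviton and massless scalar mode is damped, for all $q>0$ and all real $\theta$.*

To check (2.9), take real $N>R$ with

$$
R=e^{|\theta|}\sqrt{2q+16L}. \tag{3.6}
$$

Then $A(t)\le-Ne^{-|\theta|}/2q$, so the equation reads $(t^2Q_t)_t+v(t)Q=0$ with $0<v<1/4$. A zero of $Q$ at $t_0$ would give $\int_0^{t_0}t^2Q_t^2<\frac14\int_0^{t_0}Q^2$, contradicting Hardy's inequality. So we may take $Q>0$, and then $Q_t(1)=-\int_0^1vQ<0$. The bracket in (3.4) is positive, $\Pi$ is real and analytic, and (2.9) follows.

Next we consider massive modes on the de Sitter backgrounds $\theta=0$. The regular solution of (2.5) is

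$$
u=\Big(\frac{\xi}{1-\xi}\Big)^{\gamma/2}F(\xi),\qquad F={}_2F_1(a,1-a;1+\gamma;\xi),\qquad a(1-a)=M, \tag{3.7}
$$

where $\xi=\tau\xi_1$, $\xi_1=N^2/(N^2-q)$ and $\partial_\eta=2\beta\xi(1-\xi)\partial_\xi$. For $\operatorname{Im}N<0$ the point $\xi_1$ avoids the cut $[1,\infty)$, and

$$
Y=\kappa-\frac q{2\beta}\frac{F'(\xi_1)}{F(\xi_1)}. \tag{3.8}
$$

At large $|N|$ we have $\gamma=1+O(N^{-2})$ and $1-\xi_1\simeq-q/N^2$. For $M>-2$, the expansion about $\xi=1$ [15] gives $F(\xi_1)\to1/[\Gamma(1+a)\Gamma(2-a)]\neq0$ and $F'/F=-M\log(1-\xi_1)+\text{const}+o(1)$. Thus

$$
\Pi=-qN+\frac{q^2M\log(-N^2)+k+o(1)}{N}, \tag{3.9}
$$

with $k$ real, in a sector slightly larger than the lower half plane. On the positive real axis $\operatorname{Im}\Pi\simeq\pi q^2M/N$. Modes with $0<\mu<2$ are therefore not damped. For $M>0$, differentiating (3.9), as Cauchy's estimates permit, gives (2.9) for some finite $R$.

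We now show that all modes with $M>0$ are damped. First, with $\rho=\bar q/N=\tau[2\beta(1-\tau)+\tau q/N]$, Eq. (2.5) implies

$$
u^*u_\eta\big|_{\tau=1}=\int_0^1d\tau\Big[\rho|\dot u|^2+\Big(\frac{\kappa^2}{\rho}-MN\Big)|u|^2\Big]. \tag{3.10}
$$

Here $\operatorname{Im}\rho>0$, and $1/\rho$ is a positive combination of $1/\beta$ and $N$. We have $\operatorname{Im}(\kappa^2/\beta)=\operatorname{Im}(\beta-L/\beta)>0$ and

$$
\operatorname{Im}(\kappa^2N)\ge|\operatorname{Im}N|\Big[L+\frac14\Big(\frac{q^2}{|N|^2}+2q-3|N|^2\Big)\Big].
$$

The last bracket is positive for $|N|\le r_0$, for some $r_0>\sqrt q$ independent of $M$. On this part of the lower half plane, (3.10) shows that $u(1)\ne0$ and $\operatorname{Im}Y>0$.

Second, let $N>\sqrt q$ be real and approached from below. Then $\beta<0$, $\xi_1>1$ and $\arg(1-\xi_1)=-\pi$. On $\xi>1$ the equation is real, so $J=\operatorname{Im}(u^*u_\eta)$ is constant. Up to normalization, the connection formula [15] gives

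$$
u=T_+u_++e^{-i\pi\gamma}T_-u_-,\qquad
T_+=\frac{\Gamma(1+\gamma)\Gamma(\gamma)}{\Gamma(\gamma+a)\Gamma(\gamma+1-a)},\qquad T_-=-\frac{\sin\pi a}{\sin\pi\gamma},
$$

where $u_\pm\simeq e^{\pm\kappa\eta}$ as $\xi\to1$, with $e^{2\beta\eta}=\xi/(\xi-1)$. For $M>0$, either $0<a<1$ or $\operatorname{Re}a=1/2$, so $\sin\pi a>0$.

If $\beta^2>L$, then $0<\gamma<1$, $T_+>0$ and the $u_\pm$ are real. If $\beta^2<L$, then $\gamma=-i|\gamma|$ and $u_-=u_+^*$, and the reflection formula gives $|T_+|^2=1+|T_-|^2$. In the two cases, respectively,

$$
J=2|\kappa|\,T_+\sin\pi a,\qquad J=|\kappa|\big[1+(1-e^{-2\pi|\gamma|})|T_-|^2\big]. \tag{3.11}
$$

Both are positive, as is their common limit $2|\beta|\sin^2(\pi a)/\pi$ at $\gamma=0$. So again $u(1)\ne0$ and $\operatorname{Im}Y>0$. Negative $N$ follows from the symmetry $N\to-N^*$.

Third, consider the closed region $|N|\ge r_0$, $\operatorname{Im}N\le0$, including infinity. There $F(\xi_1)$ is jointly continuous in $N$ and $M\ge0$, and it equals one at $M=0$. We have shown that it never vanishes on the boundary. By the argument principle it has no zeros inside, so $\Pi$ is holomorphic in the whole lower half plane.

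The harmonic function $\operatorname{Im}\Pi$ has nonnegative lower limit at every real $N\neq0$, because $h$ is real there. The same holds at $N=0$, where $\Pi\to0$ by (3.8), and at infinity by (3.9). The minimum principle now gives $\operatorname{Im}\Pi>0$.

We conclude that *on de Sitter backgrounds a scalar mode with $m^2\ge0$ is damped if and only if $m^2=0$ or $m^2\ge2H^2$.* This includes the inhomogeneous modes of $\phi$ itself, for which $m^2=2H^2$.

## IV. The Lorentzian contour

Take any finite collection of the damped modes found above, with arbitrary real amplitudes. Choose $R\ge\sqrt{2q}$ so that (2.9) holds for all of them. For massless modes (3.6), with the largest $L$, suffices.

The factor $e^{iS_2/\epsilon}$ is holomorphic and bounded by one in the lower half plane. On the real parts of $\mathcal C$ we use its boundary values from below. The map $N\to-N^*$ conjugates the integrand of (1.1), so $\Psi$ is real. By Cauchy's theorem

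$$
\Psi=\Psi_{\rm arc}+\Psi_{\rm tail}, \tag{4.1}
$$

where the first term is the integral over the lower semicircle $|N|=\sqrt q$ and the second is the integral over real $|N|>\sqrt q$.

For the tails we use van der Corput's lemma [16]. If $\Phi$ is real and $\Phi''\ge k>0$ on an interval, then

$$
\Big|\int g\,e^{i\Phi/\epsilon}dN\Big|\le8\sqrt{\epsilon/k}\,\Big(\sup|g|+\int|g'|\,dN\Big).
$$

On $N>R$ take $\Phi=S_0+\operatorname{Re}S_2$ and $g=N^{-p}e^{-\operatorname{Im}S_2/\epsilon}$. By (2.9), $\Phi''\ge S_0''\ge3R/8$. Both factors in $g$ are monotonic, so the last bracket is at most $3R^{-p}$. The same estimate with larger $R$ shows that the integral converges. Between $\sqrt q$ and $R$ the integrand has modulus at most $N^{-p}$. Hence

$$
|\Psi_{\rm tail}|\le B\equiv2\int_{\sqrt q}^R\frac{dN}{N^p}+\frac{80\sqrt\epsilon}{R^{\,p+1/2}}, \tag{4.2}
$$

whatever the amplitudes.

On the semicircle put $y=-\operatorname{Im}N$. From (3.2),

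$$
\operatorname{Re}\,i(S_0+S_2)=w(y)\equiv\sigma y-\frac{y^3}3-d(y),\qquad d(y)=\operatorname{Im}S_2\ge0 . \tag{4.3}
$$

This already gives $w\le\frac23\sigma_+^{3/2}$, and so a bound independent of the amplitudes for all $q$ and $\theta$.

In the classical domain $0<\sigma<q$ the semicircle passes through the Hartle-Hawking saddles $N_s=\sqrt{q-\sigma}-i\sqrt\sigma$ and $-N_s^*$. The Gaussian exponent at these saddles is

$$
D=\operatorname{Im}S_2(N_s)=d(\sqrt\sigma). \tag{4.4}
$$

This one number controls the damping on the whole semicircle. Indeed, $S_2$ has a representation of the form (2.8), and averaging its imaginary part over $N$ and $-N^*$ gives

$$
d(y)=k_1y+\int d\nu(x)\,\frac{(q+x^2)\,y}{(q-x^2)^2+4x^2y^2}. \tag{4.5}
$$

Thus $d(y)/y$ is nonincreasing and $y\,d(y)$ is nondecreasing.

For $y\le\sqrt\sigma$ it follows that $d(y)\ge Dy/\sqrt\sigma$, so

$$
w(y)\le\Big(\sigma-\frac D{\sqrt\sigma}\Big)y-\frac{y^3}{3}. \tag{4.6}
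$$

For $y>\sqrt\sigma$ set $\tilde y=\sigma/y$. Then $d(y)\ge D\tilde y/\sqrt\sigma$. Also $\sigma y-y^3/3\le\sigma\tilde y-\tilde y^3/3$, because $y^2+y\tilde y+\tilde y^2\ge3\sigma$. So (4.6) holds with $\tilde y$ on the right. Maximizing the right-hand side, we find

$$
|\Psi|\le\pi q^{(1-p)/2}\exp\Big[\frac2{3\epsilon}\Big(\sigma-\frac D{\sqrt\sigma}\Big)_+^{3/2}\Big]+B . \tag{4.7}
$$

For $p=1$ this is (1.2). At small $D$ the exponent is $[\frac23\sigma^{3/2}-D+O(D^2)]/\epsilon$, which is the no-boundary weight with its Gaussian. It decreases monotonically to zero and stays there.

The same representation controls the saddle point approximation. Fix $q$ and $\theta$ in the classical domain, let $\epsilon$ be small, and suppose $D\le\sqrt\epsilon$. All constants below depend only on $q$ and $\theta$.

Eq. (2.8) gives $|S_2'|\le d/y$ and $|S_2''|\le2d/y^2$, while (4.5) gives $d=O(D)$ near $N_s$. If $s$ is arc length from $N_s$, then

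$$
e^{i[S_2(N)-S_2(N_s)]/\epsilon}=1+\frac{bs}{\epsilon}+O\Big(\Big[\frac{Ds^2}{\epsilon}+\frac{D^2s^2}{\epsilon^2}\Big]e^{CD|s|/\epsilon}\Big),\qquad b=O(D).
$$

By (4.3) the background factor, relative to its value at $N_s$, has modulus at most $e^{-cs^2/\epsilon}$. The first term gives the usual saddle point contribution with relative error $O(\epsilon)$. The second gives a relative correction $O(D)$, since the first moment of $s$ is $O(\epsilon)$. The remainder gives $O(D+D^2/\epsilon)$, and the rest of the arc is exponentially smaller. Using $2D\le\epsilon+D^2/\epsilon$, we obtain

$$
\Psi_{\rm arc}=2\operatorname{Re}\Big\{\Psi_s\,e^{iS_2(N_s)/\epsilon}\Big[1+O\Big(\epsilon+\frac{D^2}{\epsilon}\Big)\Big]\Big\},\qquad
\Psi_s=\frac{e^{iS_0(N_s)/\epsilon}}{(iN_s)^p}\sqrt{\frac{2\pi\epsilon}{-iS_0''(N_s)}}, \tag{4.8}
$$

where the direction of the arc fixes the sign of the root.

The leading term is the wave function of [2]. The error is uniform in the number of modes and in their wave numbers. For the modes (2.7), $D=\sum_jc_j(l_j+1)$. In the massless case at large $q$ this reproduces the standard exponent $\pi^2l(l+1)(l+2)\phi_l^2/\hbar H^2$ [2, 17].

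## V. A closed contour

The constant $B$ is exponentially small compared with the peak of $\Psi$, but it does not decay with the amplitudes. It comes from $|N|>\sqrt q$, where the real histories pass through a second singularity. In the de Sitter model these histories can be avoided.

Take $q\ge1$ and modes with $\mu=0$ or $\mu=2$. Infinitely many may be excited, provided

$$
G\equiv\sum_jc_j\sqrt{L_j}<\infty . \tag{5.1}
$$

At $N=\pm\sqrt q$ we have $\beta=0$. Every $\kappa_j=i\sqrt{L_j-\beta^2}$ is analytic there, so the integrand continues across the real axis for all modes at once. We keep the semicircle and replace the right tail by the curve

$$
N=\sqrt{q+\beta^2}-\beta,\qquad \beta=re^{-i\pi/4},\qquad 0\le r<\infty, \tag{5.2}
$$

which runs from $\sqrt q$ to the origin. The left tail is replaced by its mirror image. We call the resulting loop $\mathcal C_\circ$ and the integral $\Psi_\circ$. It is real by the same symmetry as before.

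On the semicircle $\beta=iy$ and $h$ is real, so $\operatorname{Im}(\kappa-h)=\sqrt{L+y^2}$. On (5.2) we have $h=\sqrt{q-ir^2}$, so

$$
\operatorname{Im}h\le0,\qquad \operatorname{Im}\kappa=\operatorname{Re}\sqrt{L+ir^2}\ge\sqrt L .
$$

Therefore $\operatorname{Im}S_2\ge G$ on all of $\mathcal C_\circ$.

For the background, $dN/d\beta=-N/h$ gives

$$
\frac{dS_0}{dr}=-e^{-i\pi/4}\,N\,\frac{1-ir^2}{\sqrt{q-ir^2}} \tag{5.3}
$$

on (5.2). Here $N=q/(h+\beta)$ has argument in $[0,\pi/4]$, and for $q\ge1$ the last factor has argument in $[-\pi/2,0]$. Hence $\operatorname{Im}S_0$ is nondecreasing from its value zero at $r=0$.

Moreover $|h|\ge\max(\sqrt q,r)$ and $|N|\le q/\max(\sqrt q,r)$. It follows that $\int|N|^{-1/2}|dN|\le3q^{1/4}$ on each of the two curves. Adding the semicircle, we find

$$
|\Psi_\circ|\le q^{1/4}\big(\pi e^{2/3\epsilon}+6\big)\,e^{-G/\epsilon}, \tag{5.4}
$$

which implies (1.3). For any finite set of modes, $\Psi_\circ$ is thus square integrable in the amplitudes, with finite moments of every order.

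The rate $G$ is optimal. Rescale a finite set of amplitudes by $\sqrt\lambda$ and let $\lambda\to\infty$ at fixed $\epsilon$. The inequality $\operatorname{Im}S_2\ge G$ is strict except at $\beta=0$, and $\operatorname{Im}S_2\to\infty$ at the ends of the contour. Near $N=\sqrt q$,

$$
iS_2=-G-i\sqrt q\sum_jc_j+\frac{\beta^2}2\sum_jc_j\Big(\frac1{\sqrt{L_j}}-\frac i{\sqrt q}\Big)+O(\beta^4).
$$

The coefficient of $\beta^2$ has argument in $(-\pi/2,0)$. The directions $\arg\beta=\pi/2$ and $\arg\beta=-\pi/4$ of the contour therefore lie in opposite valleys of this saddle. Laplace's method gives

$$
\Psi_\circ=\lambda^{-1/2}e^{-\lambda G/\epsilon}\Big[K\cos\Big(\frac{\lambda\sqrt q}{\epsilon}\sum_jc_j+\delta\Big)+o(1)\Big] \tag{5.5}
$$

with constants $K>0$ and $\delta$. Between small and large amplitude the Gaussian exponent of a mode changes only by the factor $\sqrt{l(l+2)}/(l+1)$, which is at least $\sqrt8/3$ for gravitons.

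As $\epsilon\to0$ the state approaches the standard one in norm. Fix $q>1$ and a finite set of modes. For $D\le\sqrt\epsilon$ we use (4.8), the two end curves being exponentially smaller. For $D>\sqrt\epsilon$ we use (5.4) with $G\ge\frac{\sqrt3}{2}D$, which makes this region negligible to all orders in $\epsilon$. In the $L^2$ norm over the amplitudes,

$$
\big\|\Psi_\circ-2\operatorname{Re}\big(\Psi_se^{iS_2(N_s)/\epsilon}\big)\big\|=O(\epsilon)\,\big\|\Psi_se^{-D/\epsilon}\big\| . \tag{5.6}
$$

Finally we identify the background wave function. At $\phi_j=0$ the integrand $I$ of (1.1) satisfies

$$
(\epsilon^2\partial_q^2+q-1)I=i\epsilon\,\partial_NI .
$$

It vanishes at both ends of $\mathcal C_\circ$, so $\Psi_\circ$ solves the Wheeler-DeWitt equation for all $q>0$. As $q\to0$, the substitution $iN=q^2/4\epsilon\zeta$ reduces $\Psi_\circ$ to Hankel's integral for $1/\Gamma(3/2)$ and gives $\Psi_\circ\simeq2\sqrt{\pi/\epsilon}\;q$. Therefore

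$$
\Psi_\circ\big|_{\phi_j=0}=2\pi^{3/2}\epsilon^{1/6}\big[\mathrm{Bi}(z_0)\mathrm{Ai}(z)-\mathrm{Ai}(z_0)\mathrm{Bi}(z)\big],\qquad z=\frac{1-q}{\epsilon^{2/3}},\quad z_0=\epsilon^{-2/3}. \tag{5.7}
$$

This belongs to the family of Airy solutions found in [13]. The first term is the Hartle-Hawking wave function, and the coefficient of the second is smaller by a factor of order $e^{-4/3\epsilon}$.

## VI. Conclusion

We have extended the result of [2] from fluctuations at the saddle points to the full lapse integral. On the Lorentzian contour the wave function obeys (4.7) at all amplitudes, and its Gaussian form holds with the errors (4.2) and (4.8). In the de Sitter model the closed contour gives a real, normalizable state with the Hartle-Hawking weight and the optimal bound (5.4).

These results disagree with the conclusions of [3]. The upper saddles there contribute a term of size $\exp[(D-\frac23)/\epsilon]$, which at small $\epsilon$ exceeds (4.7) with $\sigma=1$ as soon as $D>3/4$. The difference lies in the contour. A massless mode produces two cuts on the real axis, where $\beta^2<L$. The deformed contour of [3] passes between the origin and each cut and then continues above the cuts. Our $\mathcal C$ stays below them, so the two differ by a loop around each cut.

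The route of [3] was chosen because no mode of finite action exists at large real $N$. But $\mathcal C$ need not touch the real axis. It can be displaced to $N=x-i/(1+x^4)$, with $x$ real, without changing the integral, since the integrand tends to zero on the connecting segments at infinity. Every point of this contour has a unique mode of finite action. It is therefore admissible by the rule of [3], and it is a counterexample to the claim that every contour produces an inverse Gaussian.

The loop $\mathcal C_\circ$ has a different status. Its two end curves lie on the second sheet, where the integrand is defined by analytic continuation and not by the finite action rule. The mode functions there are of the type used by Vilenkin and Yamada [7] for the tunneling wave function.

Our bounds concern the integral (1.1) and do not address terms in the action beyond quadratic order. We have not computed the mode determinants. They are independent of the amplitudes, and any such factor that is bounded on $\mathcal C_\circ$ changes only the constant in (5.4). We have also not treated the scalar perturbations that mix with the metric when $\theta\neq0$. For light scalars, $0<m^2<2H^2$, Eq. (3.9) shows that damping fails at large real $N$, on histories along which $\bar q$ becomes negative. It would be interesting to know whether a contour that avoids these histories gives a bound like (5.4) for light fields as well.
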